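\documentclass{scrartcl}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\DeclareMathOperator{\skel}{skel}
\DeclareMathOperator{\pos}{pos}
\DeclareMathOperator{\tp}{top}
\newcommand{\T}{\mathcal T}
\newcommand{\eps}{\varepsilon}

\title{\Large Relative Positions in Simultaneous Embeddings:\\
Linear Time and a Quadratic Barrier}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Given graphs $G_1,\dots,G_k$ any two of which intersect in the same graph $G$, the problem \textsc{Simultaneous Embedding with Fixed Edges (SEFE)} asks for planar drawings that agree on $G$. Bl\"asius and Rutter solve it in quadratic time if every connected component of $G$ has a fixed embedding.

First, we obtain linear time for every fixed $k$ under a weaker assumption: the order of the common edges has to be prescribed, up to reversal, only at vertices that lie in more than three blocks of $G$. In general, the running time is $O(\min\{\Delta,2^k\}\cdot N)$, where $N$ is the total size of the graphs and $\Delta$ is the maximum degree of $G$. Second, for components with fixed embeddings, we compute within the same bound a representation of all feasible relative positions, which has linear size for fixed $k$. Third, we show that the factor $\min\{\Delta,2^k\}$ is inherent. Unless the Hitting Set Conjecture fails, no algorithm runs in $2^{o(k)}N^{2-\eps}$ time, even for components with fixed embeddings.
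\end{abstract}

\section{Introduction}

Several graphs on overlapping sets of objects are easiest to compare when everything they share looks the same in all drawings. The problem \textsc{SEFE} captures this requirement. We study its \emph{sunflower case}, in which any two of the graphs $G_1,\dots,G_k$ intersect in the same \emph{common graph} $G$; for $k=2$ this is no restriction. A \emph{simultaneous embedding} consists of planar drawings of the $G_i$ that coincide on $G$. By a result of J\"unger and Schulz~\cite{js}, whose argument applies to any number of graphs, one exists if and only if the $G_i$ have planar embeddings that induce the same orders of common edges around the vertices and the same relative positions of the components of $G$.

For two graphs, linear time is known if $G$ is biconnected~\cite{adfpr,hjl} and, more generally, if all its components are~\cite{bkr}. The case of a connected $G$ is polynomial~\cite{ft} and in fact quadratic~\cite{bfr}. Very recently, Fink, Pfretzschner and Rutter~\cite{fpr26} solved the general case of two graphs in $O(n^3)$ time. For three graphs, the problem is NP-complete even if $G$ is a star~\cite{adn}. If $k$ is part of the input, it is NP-complete even if $G$ is a tree of maximum degree~4~\cite{fpr23}.

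Relative positions were first isolated by Bl\"asius and Rutter~\cite{br}. Their CC-trees give linear time if $G$ consists of disjoint cycles. Their CC$^\oplus$-trees give quadratic time if $G$ consists of arbitrary components with fixed embeddings. They leave open whether an intersection of CC$^\oplus$-trees has a representation of linear size that can be found in linear time. Schaefer~\cite{s} handles, in polynomial time, common graphs whose components are biconnected or subcubic. Bl\"asius, Karrer and Rutter~\cite{bkr} achieve cubic time for a class of instances that includes these, as well as outerplanar components whose cutvertices have degree at most~3.

In this work we treat all these types of components by one algorithm. An instance may declare a vertex $v$ with at least three common edges to be \emph{prescribed}, by giving a cyclic order $\rho_v$ of these edges. They must then appear in the order $\rho_v$ or in its reverse, and the \emph{sign} $x_v\in\{+1,-1\}$ records which. We call the instance \emph{3-bounded} if every vertex that lies in more than three blocks of $G$ is prescribed. Fixing the embeddings of the components amounts to prescribing all vertices of degree at least~3 and requiring $x_v=+1$. Let $N$ be the sum of the sizes of the $G_i$ and let $\Delta\ge1$ bound the degrees in $G$. We solve 3-bounded instances, and describe all their feasible sign vectors, in $O(\min\{\Delta,2^k\}\cdot N)$ time (Theorem~\ref{thm:main}). For fixed $k$, this replaces the quadratic bound of~\cite{br}, and the cubic bound of~\cite{bkr} for the components named above, by a linear one. By the hardness result of~\cite{fpr23}, the theorem does not hold with four blocks in place of three unless $\mathrm P=\mathrm{NP}$. We also obtain a linear-size representation of the intersection of any fixed number of CC$^\oplus$-trees (Theorem~\ref{thm:rep}).

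It is natural to ask for linear time regardless of $k$. We identify the exact obstacle. In the problem \textsc{Hitting Set}, as formulated in~\cite{avw}, we are given two lists $\mathcal K$ and $\mathcal L$ of sets and ask whether some $K\in\mathcal K$ intersects every $L\in\mathcal L$. Our algorithm runs in linear time except for solving instances of this problem of total size $O(N)$. Conversely, \textsc{Hitting Set} reduces to \textsc{SEFE} with fixed component embeddings (Theorem~\ref{thm:lower}). Under the Hitting Set Conjecture, the exponent~2 is therefore optimal for unbounded $k$.

Our approach is to replace each block of $G$ that contains a cycle by stars, one for each of its bridges in the union graph, and to express the remaining interaction by equations in two variables. Several ingredients come from earlier work. Link graphs at P-nodes are from~\cite{adfpr,bkr}. The idea of simplifying a common biconnected component by means of its union bridges is from~\cite{bkr}; we need it for blocks that touch other blocks. Wheels are the standard way to fix a rotation up to reversal~\cite{gkm}, and we use CC-trees~\cite{br} as a subroutine. Synchronized signs also carry the relative positions in~\cite{fpr26}.

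We fix some terminology. The \emph{union graph} is $U=G_1\cup\dots\cup G_k$. An edge of $G_i$ that is not common has \emph{color} $i$. A \emph{block} is a maximal biconnected subgraph or a cut edge, and it is \emph{cyclic} in the former case. Unless we say otherwise, blocks are blocks of $G$. A \emph{parity system} is a set of equations $x=\pm y$ and $x=\pm1$ over $\{+1,-1\}$; it can be solved in linear time by a graph search. For a cyclic order $\rho$, we write $\rho^{+1}$ for $\rho$ and $\rho^{-1}$ for its reverse. Running times refer to the word RAM.

\paragraph{Outline.}
Section~\ref{sec:pre} restates the problem in terms of rotation systems and preprocesses the instance. Section~\ref{sec:main} contains the algorithm. In Section~\ref{sec:rep} we derive the representation for components with fixed embeddings, and in Section~\ref{sec:lower} we prove the lower bound. Section~\ref{sec:concl} concludes.

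\section{Rotation Systems and Preprocessing}\label{sec:pre}

All embeddings are on the oriented sphere. The \emph{rotation} of a vertex is the cyclic order of its edges. A rotation system is \emph{planar} if it describes a planar embedding of every connected component.

\paragraph{Faces and Bridges.}
Let $B$ be an embedded biconnected graph. Each face $f$ is bounded by a cycle, which we traverse with $f$ on the left. Thus $f$ has one \emph{corner} at each of its vertices $v$. We list edges drawn in this corner from the edge on which the traversal enters $v$ to the edge on which it leaves.

Two sets of points on a cycle \emph{overlap} unless the cycle can be cut at two distinct points into two closed arcs, one containing each set. Equivalently, the sets share three points or alternate in four distinct points.

Let $B\subseteq H$. An \emph{$H$-bridge} $X$ of $B$ is either an edge outside $B$ with both ends in $B$, or a component of $H-V(B)$ together with its edges to $B$ and their ends. Its vertices in $B$ form the set $A(X)$ of \emph{attachments}, and its edge ends at $B$ are its \emph{legs}. We use the following standard fact. A rotation system of $H$ is planar if and only if it is planar on $B$ and on each $B\cup X$, and the legs of distinct $H$-bridges do not alternate along any face of $B$.

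For a cyclic block $B$, a \emph{bridge} is a $U$-bridge. A \emph{part of color $i$} is a $G_i$-bridge with at least two attachments. Every part is contained in a bridge, and so is every block other than $B$ in the same component of $U$. Two parts \emph{overlap} on a face if their attachment sets do.

\begin{lemma}\label{lem:order}
If a vertex set lies on a face in each of two embeddings of a biconnected graph, then its cyclic orders along these faces agree up to reversal.
\end{lemma}
\begin{proof}
Let $a,b,c,d$ appear in this order on the first face. Its boundary contains disjoint paths from $a$ to $b$ and from $c$ to $d$, so $\{a,b\}$ and $\{c,d\}$ do not alternate on the second face. Neither do $\{b,c\}$ and $\{d,a\}$. Hence $\{a,c\}$ and $\{b,d\}$ do. The alternating pairs determine a cyclic order up to reversal.
\end{proof}

A \emph{solution} is a family of planar rotation systems $R_i$ of the graphs $G_i$ with two properties.
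\begin{itemize}
\item[(S1)] All $R_i$ agree on $G$.
\item[(S2)] For every cyclic block $B$ and every bridge $Z$ of $B$, all legs of $Z$ lie in the same face of $B$.
\end{itemize}

\begin{lemma}\label{lem:solution}
The solutions are exactly the families of rotation systems induced by simultaneous embeddings.
\end{lemma}
\begin{proof}
In a simultaneous embedding no edge crosses $G$, which gives (S1) and (S2).

Conversely, consider a solution. We may assume that $U$ is connected and that every vertex belongs to all graphs. In the spirit of~\cite[Section~2]{br}, we make each $G_i$ connected. If $G_i$ is not, some edge $e$ of another color joins two of its components. Add a parallel copy of $e$ of color $i$, placing each end between the same two common edges as the end of $e$. This keeps $R_i$ planar. No block contains both ends of $e$, so the copy always lies in the same bridge as $e$, and (S2) is preserved.

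Now every $R_i$ defines an embedding of $G_i$. Let $C$ be a component of $G$, let $u\notin C$ be a vertex, and let $B\subseteq C$ be a cyclic block. A path in $G_i$ from $u$ to $B$ shows that $u$ lies in the face of $B$ that contains the legs of the bridge of $u$. This face is independent of $i$. Distinct faces of $C$ are separated by a cycle, so the face of $C$ that contains $u$ is independent of $i$, too. The claim follows from~\cite{js}.
\end{proof}

\paragraph{Preprocessing.}
Consider a 3-bounded instance. For each prescribed vertex $v$ with $\rho_v=(e_1,\dots,e_d)$, subdivide every $e_j$ next to $v$ by a common vertex $a_j$. Add vertices $c_1,\dots,c_d$, and join $c_j$ to $a_j$, $v$ and $a_{j+1}$ (indices modulo $d$) by edges of a new color~$0$. The new graph $G_0$ contains a wheel with hub $v$. This wheel can be drawn close to $v$ if the common edges appear in the order $\rho_v^{\pm1}$. Conversely, it is triconnected and thus enforces this order. Moreover, $x_v$ can be read off the rotation of $c_1$, which we call the \emph{marker} of $v$. The size of the instance remains $O(N)$.

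Next, we treat the blocks of $U$ as independent instances~\cite[Lemma~1]{bkr}. Indeed, their simultaneous embeddings can be glued at the cutvertices of $U$ without changing the rotations within any of them, and each wheel lies in one of them. So we assume that $U$ is biconnected. Then every bridge has at least two attachments.

Two distinct bridges of $B$ \emph{share} a vertex $v$ if both have a common leg at $v$. They \emph{exclude each other} if they contain two parts of the same color that overlap on every face, in any embedding of $B$, that contains the attachments of both bridges. An instance is \emph{tame} if $U$ is biconnected and any two bridges that share a vertex lying in more than three blocks exclude each other.

\begin{lemma}
The preprocessed instance is tame.
\end{lemma}
\begin{proof}
Let the bridges $Z$ and $Z'$ of $B$ share a prescribed vertex $v$. Let $e_j$ be a common leg of $Z$ at $v$, and let $e_p$ and $e_q$ be the edges of $B$ that precede and follow it in $\rho_v$. The piece of the rim from $a_p$ through $a_j$ to $a_q$ lies in a part of color~$0$ of $Z$ that is attached to $a_p$, $v$ and $a_q$. Define $p'$ and $q'$ in the same way for $Z'$. The vertices $a_p,a_q,a_{p'},a_{q'}$ have degree~2 in $B$, and a face contains at most two edges at $v$. So if they lie on one face, then $\{p,q\}=\{p',q'\}$, and the two parts have three attachments in common.
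\end{proof}

\section{Removing the Common Cycles}\label{sec:main}

Throughout this section the instance is tame. In Section~\ref{sec:split} we split it at a cyclic block, and in Section~\ref{sec:place} we describe the choices that are made at this block. Section~\ref{sec:forest} deals with the forests that remain in the end, and Section~\ref{sec:linear} gives the implementation.

\subsection{Splitting at a Block}\label{sec:split}

Let $f$ be a face of an embedding of a cyclic block $B$. Let $Y$ and $Y'$ be non-overlapping parts of the same color whose attachments lie on $f$ and include $v$. They are \emph{twins} if $A(Y)=A(Y')=\{v,w\}$ for some $w$. Otherwise there are distinct vertices $a\in A(Y)-v$ and $a'\in A(Y')-v$, and $Y$ \emph{precedes} $Y'$ at $v$ if $v,a',a$ appear in this order along $f$.

To see that this is well defined, number the other vertices of $f$, starting after $v$. As the parts do not overlap, all numbers of one are at least as large as all numbers of the other, and the one with the larger numbers precedes. Hence pairwise non-overlapping parts are linearly ordered at $v$, up to ties among twins. Their legs do not alternate along $f$ if and only if
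\begin{itemize}
\item[$(*)$] in every corner the legs are grouped by parts and sorted in this order, and twins appear in opposite orders at their two attachments.
\end{itemize}

If two bridges share a vertex, all colors must agree on the order of their common legs. Let $Z$ and $Z'$ be distinct bridges with attachments on $f$ and without overlapping parts of the same color. Introduce a variable $\tau_v$ for each vertex $v$ that they share, where $\tau_v=+1$ means that the common legs of $Z$ come first. For all parts $Y\subseteq Z$ and $Y'\subseteq Z'$ of the same color that both have a common leg at $v$, we require the following.
\begin{itemize}
\item If they are not twins, then $\tau_v=+1$ if $Y$ precedes $Y'$ at $v$, and $\tau_v=-1$ otherwise.
\item If they are twins and both have a common leg also at their other attachment $w$, then $\tau_v=-\tau_w$.
\end{itemize}
The bridges \emph{clash} if this system is unsolvable. They \emph{conflict} if they contain overlapping parts of the same color or clash.

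Reversing the direction of $f$ merely negates all $\tau_v$. So by Lemma~\ref{lem:order}, whether two bridges conflict does not depend on the embedding or on the face that contains their attachments. Moreover, there is no conflict if $A(Z)$ and $A(Z')$ do not overlap. In this case only the two ends of the separating arcs can be shared, and we set their variables according to the order of the arcs.

A \emph{placement} for $B$ consists of an embedding of $B$ and a face $f(Z)\supseteq A(Z)$ for each bridge $Z$, such that no two parts of the same color in the same face overlap and no two bridges in the same face clash. The \emph{piece} $I_Z$ is the instance consisting of $Z$ and a new \emph{center} $z$, which is joined to every attachment of $Z$ by a common \emph{star edge}. A solution of $I_Z$ \emph{fits} the placement if $z$ has the rotation that it gets when the star is drawn on the other side of the cycle bounding $f(Z)$.

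\begin{lemma}\label{lem:split}
Let $B$ be a cyclic block of a tame instance $I$.
\begin{itemize}
\item[(a)] The pieces are tame. Their cyclic blocks are the other cyclic blocks of $I$, and these have the same placements as in $I$.
\item[(b)] Every solution of $I$ induces a placement for $B$ and fitting solutions of the pieces. Their rotations are obtained by restriction, where the star edge at a vertex takes the place of the edges of $B$.
\item[(c)] Given a placement and fitting solutions of the pieces, there is a solution of $I$ that induces this placement, keeps the rotations at all vertices outside $B$, and keeps the placements of the other cyclic blocks.
\end{itemize}
\end{lemma}
\begin{proof}
(a) Each piece is biconnected because $U$ is. No star edge lies on a common cycle, since $B$ is a block. Let $B'\subseteq Z$ be another cyclic block. It has at most one vertex $v$ in $B$. The graph $B-V(B')$ is connected, so it lies in one bridge $Z^*$ of $B'$, and in one $G_i$-bridge of $B'$ for each $i$. Every bridge of $B$ other than $Z$ is attached to $B-V(B')$ and thus belongs to $Z^*$. Passing to $I_Z$ replaces these bridges and $B$ by the star. This changes neither the attachments of the bridges and parts of $B'$ nor the vertices at which they have common legs. The only $G_i$-bridges of $B'$ that disappear are attached to at most the vertex $v$. Hence $B'$ keeps its placements. Since the number of blocks at a vertex does not grow, $I_Z$ is tame.

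(b) By (S2), a solution puts each bridge $Z$ into a face $f(Z)$, and by planarity no two parts of the same color overlap there. Let $Z$ and $Z'$ lie in the same face and share $v$. They do not exclude each other, so $v$ lies in exactly three blocks $B$, $B'\subseteq Z$ and $B''\subseteq Z'$. If $B'$ is cyclic, then $B''$ and $B$ lie in the same bridge of $B'$. By (S2), no edge of $B''$ therefore lies between two edges of $B'$ in the corner at $v$, and the same holds with the roles exchanged. This defines $\tau_v$, and $(*)$ shows that the equations hold. So we have a placement.

To obtain a solution of $I_Z$, restrict each $R_i$ to $Z$ and the boundary of $f(Z)$. Insert the star on the empty side of this cycle and delete the cycle. If a cyclic block $B'\subseteq Z$ meets $B$ in $v$, then $vz$ lies in the corner of $B'$ that contained the edges of $B$. Hence (S2) is preserved.

(c) Fix a color $i$. Cutting the rotation of $v\in A(Z)$ at the star edge gives a linear order of the legs of $Z$ at $v$. Since the solution of $I_Z$ fits, these orders describe a planar drawing of $Z\cap G_i$ in the face $f(Z)$. The \emph{span} of a $G_i$-bridge at $v$ is the smallest interval that contains its legs at $v$. By planarity, spans are nested or disjoint, and the span of a part is not nested in another span. We call the maximal spans \emph{units}. Each unit contains legs of at most one part. It remains to order the units in each corner.

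We first choose an order of the common legs in each corner that does not depend on $i$. If they all belong to one bridge, we keep their order. Otherwise, by tameness, the vertex lies in exactly three blocks, and the common legs are the edges of two blocks in two different bridges $Z$ and $Z'$. We put those of $Z$ before or after those of $Z'$ according to a fixed solution $\tau$ of the system of this pair. In this second case, each of the two blocks lies in a single $G_i$-bridge. If this $G_i$-bridge is not a part, we first move its span to the end of the linear order, which again gives a solution of the piece. Afterwards, if one of the two units with common legs contains a part, then this part has the common legs. In both cases, we get a linear order $\prec$ on the units that contain common legs.

Next we order the parts in $f$ as required by $(*)$, consistently with $\prec$. Two parts that are not twins are ordered by $\prec$ as $(*)$ demands, whenever $\prec$ compares them. For parts of one bridge this follows from planarity, and for parts of two bridges from the equations for $\tau$. Consider a class of twins with attachments $v$ and $w$. The orders $\prec$ at $v$ and at $w$ sort two subsets of the class. Two twins in both subsets are ordered oppositely, again by planarity or by $\tau_v=-\tau_w$. Two linear orders that agree on their common elements have a common extension. So we can order the class consistently with $\prec$ at $v$ and use the reverse order at $w$. By the same extension property, we finally order all units in each corner consistently with both $\prec$ and the order of the parts.

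The resulting rotation system $R_i$ is planar. Indeed, the parts satisfy $(*)$, and every other $G_i$-bridge has all its legs within one unit, where nothing has changed. Property (S1) holds, and so does (S2) for $B$. Let $B'\subseteq Z$ be a cyclic block that meets $B$ in $v$. Its edges at $v$ lie in one unit, and the edges in this unit keep their corners of $B'$. All other edges at $v$ now lie in the corner of $B'$ that contained $vz$. Those in $Z$ were there before, and the others belong to $Z^*$, the bridge that corresponds to the one containing $vz$. So every bridge of $B'$ keeps its face.
\end{proof}

\subsection{A Compact Representation of all Placements}\label{sec:place}

Fix a cyclic block $B$, which we may assume to be planar.

\paragraph{SPQR-Trees.}
The SPQR-tree $\T$ of $B$ has linear size and can be computed in linear time~\cite{dt,gm}. We use it without Q-nodes, so a skeleton edge is either real or virtual. The skeleton $\skel(\mu)$ is a cycle (S-node), a bundle of at least three parallel edges (P-node), or a simple triconnected graph (R-node). No two S-nodes and no two P-nodes are adjacent. Each edge of $\T$ pairs two virtual edges, and each skeleton edge stands for a subgraph of $B$, its \emph{expansion graph}. The embeddings of $B$ correspond to the independent choices of embeddings for the skeletons. A face of $B$ arises by gluing skeleton faces along paired virtual edges. It uses at most one face of each skeleton, which we call its \emph{trace} there.

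The \emph{projection} of a vertex $a$ to $\mu$ is $a$ itself if $a\in\skel(\mu)$, and otherwise the virtual edge whose expansion graph contains $a$. We write $A_\mu$ for the projection of a set $A$. The set $A$ is \emph{active} at $\mu$ if it is not contained in the expansion graph of a single edge of $\skel(\mu)$. A \emph{pole pair} consists of the two ends of a skeleton edge.

\begin{lemma}\label{lem:active}
A pole pair is nowhere active. For any other set $A$ of at least two vertices, the nodes at which $A$ is active form a nonempty subtree $\T_A$. For $\mu\in\T_A$, the neighbor of $\mu$ corresponding to a virtual edge $\eps$ lies in $\T_A$ if and only if $\eps\in A_\mu$.
\end{lemma}
\begin{proof}
A pole pair lies in the expansion graph of its edge, and at every other node in that of the edge pointing towards it. If $A$ is nowhere active and not a pole pair, then each node points along a virtual edge whose expansion graph contains $A$. Two adjacent nodes point at each other, so $A$ is a pole pair after all.

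Let $\mu\in\T_A$, let $\nu$ be the neighbor for $\eps$, and let $\eps'$ be the edge paired with $\eps$. If $\eps\in A_\mu$, then $A_\nu$ contains $\eps'$ and a further element that is not an end of $\eps'$, so $\nu\in\T_A$. Otherwise $A$ lies in the expansion graph of $\eps'$, and no node on the side of $\nu$ is active.
\end{proof}

A bridge or part is \emph{polar} if its attachments form a pole pair. For a non-polar $X$ we abbreviate $\T_{A(X)}$ by $\T_X$ and $A(X)_\mu$ by $X_\mu$.

\paragraph{Non-Polar Bridges.}
A \emph{candidate} consists of an embedding of $B$ and a face $f(Z)\supseteq A(Z)$ for each non-polar bridge $Z$. It is \emph{valid} if these bridges satisfy the conditions of a placement. By Lemma~\ref{lem:active}, each attachment of $Z$ is a skeleton vertex of some node of $\T_Z$. Choosing $f(Z)$ therefore means choosing, for each $\mu\in\T_Z$, a face of $\skel(\mu)$ incident to all of $Z_\mu$, such that these faces are glued along the edges of $\T_Z$. We describe the choice at $\mu$ by a variable $y(Z,\mu)\in\{+1,-1\}$.
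\begin{itemize}
\item If $\mu$ is an R-node, at most one face is incident to all of $Z_\mu$, since two faces of a triconnected graph meet in at most an edge with its ends. If there is none, there is no candidate. The variable $y(Z,\mu)$ is the flip of $\mu$, which is the same for all $Z$.
\item If $\mu$ is a P-node, then $Z_\mu$ must contain exactly two edges, and they must be consecutive. We join them by a \emph{link}. The links must form disjoint paths or one cycle through all edges of $\skel(\mu)$, as otherwise there is no candidate. Each component of the link graph that has a link gets one variable for its direction, and all combinations of directions are possible. The variable $y(Z,\mu)$ is that of the component containing the link of $Z$.
\item If $\mu$ is an S-node, both faces are possible, and $y(Z,\mu)$ is a new variable that selects one.
\end{itemize}
In each case, changing $y(Z,\mu)$ moves the chosen face to the other side of every virtual edge in $Z_\mu$. So the gluing condition for an edge $\mu\nu$ of $\T_Z$ is a \emph{gluing equation} $y(Z,\mu)=\pm y(Z,\nu)$. The solutions of these equations are exactly the assignments that come from candidates.

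The variables also determine the direction in which $A(Z)$ appears along $f(Z)$. Take three attachments and start at a node where this triple is active. As long as two of them project to the same virtual edge, move along that edge. The walk never turns back, so it ends at a node $\mu\in\T_Z$ where the three projections are distinct. Their order along the trace is reversed exactly when $y(Z,\mu)$ changes. With Lemma~\ref{lem:order} and the gluing equations, we obtain:
\begin{itemize}
\item[$(**)$] If $|A(Z)|\ge3$ and $\mu\in\T_Z$, then two candidates give $A(Z)$ the same cyclic order if they agree on $y(Z,\mu)$, and opposite orders otherwise.
\end{itemize}

We call two distinct non-polar bridges $Z$ and $Z'$ \emph{critical at $\mu$} if $\T_Z\cap\T_{Z'}$ consists of the single S-node $\mu$, and they lie in the same face and conflict in some candidate. By Lemma~\ref{lem:active}, no virtual edge then lies in both $Z_\mu$ and $Z'_\mu$.

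\begin{lemma}\label{lem:critical}
Suppose that some candidate is valid. Then a candidate is valid if and only if $y(Z,\mu)=-y(Z',\mu)$ whenever $Z$ and $Z'$ are critical at $\mu$.
\end{lemma}
\begin{proof}
Two bridges that are active at an S-node $\mu$ lie in the same face if and only if their variables at $\mu$ agree. Hence the condition is necessary.

Consider a candidate that satisfies it. By Lemma~\ref{lem:order}, two parts of the same color in one bridge do not overlap, since they do not in the valid candidate. Let $Z\ne Z'$ lie in the same face $f$. There are three cases.

If $\T_Z\cap\T_{Z'}$ is empty, an edge of $\T$ separates the two subtrees. By Lemma~\ref{lem:active}, $A(Z)$ and $A(Z')$ lie in the expansion graphs of its two virtual edges. They thus lie on two complementary paths of $f$ and do not overlap.

If $\T_Z\cap\T_{Z'}$ contains a P- or R-node, the traces of both bridges at this node are forced. So they lie in the same face in every candidate, including the valid one, and hence do not conflict.

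Otherwise the intersection is a single S-node, and a conflict would violate the condition.
\end{proof}

\paragraph{Polar Bridges.}
The \emph{gaps} of a pole pair $\{s,t\}$ are the faces of $B$ that contain $s$ and $t$. If $s$ and $t$ are the vertices of a P-node, the gaps correspond to the faces of its skeleton. Otherwise there are two gaps, on the two sides of the skeleton edge $st$; if this edge is virtual, one of its two copies belongs to an R-node. A bridge or part \emph{crosses} a gap if it lies in this face and its attachments overlap $\{s,t\}$. It is then active at the P- or R-node just mentioned.

\begin{lemma}\label{lem:polar}
The polar bridges can be added to a valid candidate independently of one another. Whether a polar bridge can be added does not depend on the valid candidate.
\end{lemma}
\begin{proof}
A bridge with attachments $\{s,t\}$ can only conflict with bridges that cross its gap. Such a bridge is active somewhere and thus not polar. This proves the first claim.

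If $st$ is an edge of $B$, the gaps next to it are never crossed. Otherwise, a bridge crosses a gap if and only if it has attachments in two components of $B-\{s,t\}$. These bridges are active at one P- or R-node, so their partition into gaps is the same in all candidates. So is the number of gaps, and conflicts do not depend on the embedding.
\end{proof}

\subsection{Common Forests}\label{sec:forest}

Once all cyclic blocks are gone, (S2) is void, and the colors interact only through rotations. The following lemma handles one color. It is closely related to the treatment of partially constrained rotations in~\cite{pep,pq}.

\begin{lemma}\label{lem:forest}
Let $H$ be a graph in which some vertices $v$ carry a cyclic order $\rho_v$ on a subset of their edges. In linear time, one can compute a parity system whose solutions, restricted to the variables $x_v$, are exactly the sign vectors for which a planar rotation system of $H$ extends all orders $\rho_v^{x_v}$.
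\end{lemma}
\begin{proof}
Whenever a necessary condition below fails, we output an unsolvable system. In this proof, blocks are blocks of $H$. A rotation system is planar if and only if it is planar on each block and no two blocks alternate at a vertex. We check with a stack that no two blocks alternate in any $\rho_v$. Then the blocks can be treated separately. To combine them at $v$, start from $\rho_v^{x_v}$. Insert each run of unconstrained edges of a block directly after the constrained edge that precedes it in this block. Insert each block without constrained edges as an interval. This creates no alternation.

So let $H$ be biconnected and planar. The nodes of its SPQR-tree that contain $v$ form a tree, to which we attach the edges at $v$ as leaves. The rotation of $v$ is the order of the leaves when each node is ordered like the edges at $v$ in its skeleton. Keep only the subtree spanned by the constrained leaves. Each of its edges must split $\rho_v$ into two intervals. If so, $\rho_v$ induces a cyclic order $\rho_{v,\mu}$ on the remaining edges at each node $\mu$. The constraint at $v$ holds if and only if every skeleton extends $\rho_{v,\mu}^{x_v}$. A bottom-up pass computes these orders in time linear in the size of the tree, and these sizes sum to $O(|H|)$.

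Orders on at most two edges impose nothing. At an R-node, any other order must agree with the skeleton or its mirror image, which ties $x_v$ to the flip of the node. At a P-node with vertices $s$ and $t$, the order at $s$ and the reversed order at $t$ need a common extension. It exists if and only if they agree on their common elements. This condition is void, unsatisfiable, or an equation $x_s=\pm x_t$.
\end{proof}

\subsection{Linear-Time Algorithm}\label{sec:linear}

We use the following tools, each of which answers a batch of queries in time linear in the size of the structure plus the number of queries.
\begin{itemize}
\item Lowest common ancestors and level ancestors in a rooted tree~\cite{bf1,bf2}.
\item The lowest ancestor of a node of a rooted SPQR-tree whose skeleton contains a given vertex. One depth-first search with a stack for each vertex suffices.
\item The common faces of two vertices in a connected plane graph, provided there are at most two; compare~\cite{ce,kk}. Orient the planar vertex--face incidence graph with out-degree at most~5, so that incidences can be tested in constant time. A common face is an out-neighbor of one of the two vertices, or it has both as out-neighbors. There are $O(1)$ faces of the first kind to test. Faces of the second kind are found by bucket sorting the queries together with all pairs of out-neighbors of faces.
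\end{itemize}
Whenever many small sets have to be sorted, we sort them together by one bucket sort.

\subsubsection*{Computing the Bridges and Pieces}

Let $F$ be the disjoint union of the pieces that result from splitting at all cyclic blocks, one after the other. Its common graph is a forest. A star edge at a copy of a vertex $v$ is \emph{represented} by an arbitrary edge at $v$ of the block it replaces.

\begin{lemma}\label{lem:bridges}
In $O(N)$ time, one can compute $F$ and, for all cyclic blocks $B$, the following data: the bridges and parts with their attachments; the bridge containing each part; and, for each vertex of $B$ that lies in exactly three blocks, the bridges and parts containing the other two.
\end{lemma}
\begin{proof}
Root each component of $G$ at a vertex, and let $r(B)$ be the vertex of $B$ closest to the root. Divide the cyclic blocks into two classes by the parity of the number of blocks above them. Then $B-r(B)$ is connected and disjoint from all other blocks in the class of $B$.

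Fix a class and a graph $H\in\{U,G_0,\dots,G_k\}$. Subdivide every edge that is not in a block of the class. For each block $B$ of the class, contract $B-r(B)$ to a vertex $u_B$, keeping one edge $r(B)u_B$. Call the result $H'$. The $H$-bridges of $B$ correspond to the components of $H'-\{r(B),u_B\}$. Those adjacent to $u_B$ but not to $r(B)$ correspond to the blocks of $H'$ at $u_B$ that do not contain the edge $r(B)u_B$. Those adjacent to both lie in the branch of the block of $H'$ that contains this edge. If there are several, they correspond to the neighbors of the P-node of $\{r(B),u_B\}$ in the SPQR-tree of that block.

Hence, after $O(|H|)$ preprocessing, ancestor queries tell us in constant time which $H$-bridge contains a given leg, and whether it is attached to $r(B)$. We ask this for all legs at vertices other than $r(B)$, and for the two other blocks at $r(B)$ if $r(B)$ lies in exactly three blocks. Every vertex is a non-root vertex of at most one block, so there are $O(|H|)$ queries. Every $H$-bridge with two attachments has a leg at a non-root vertex. So we obtain all the data, and its size is $O(N)$.

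To construct $F$, we split at all blocks of one class at once. We delete their edges, replace each non-root vertex by one copy for each bridge attached to it, and add the stars. The roots remain undivided for the moment. By induction over the blocks, the resulting graph consists of the pieces, glued at roots without creating new cycles. As the pieces are biconnected, they are the blocks of this graph, and we can separate them in linear time. We repeat this for the second class. Here a leg that is a star edge belongs to the same bridge as the edge that represents it.
\end{proof}

\subsubsection*{Computing the Placements}

Let $n_B$ be $k|B|$ plus the total number of attachments of the bridges and parts of $B$. By Lemma~\ref{lem:bridges}, these numbers sum to $O(N)$. The size of a \textsc{Hitting Set} instance is the number of its sets plus the sum of their cardinalities.

\begin{lemma}\label{lem:place}
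For a cyclic block $B$, one can either detect that there is no placement, or compute an order $\rho_z$ for each center $z$ of degree at least~3 and a parity system $\Sigma_B$ of size $O(n_B)$ with the following property. The solutions of $\Sigma_B$, restricted to the variables $x_z$, are exactly the sign vectors for which the rotations $\rho_z^{x_z}$ fit some placement.

This takes $O(n_B)$ time plus the time for \textsc{Hitting Set} instances of total size $O(n_B)$. Their elements are colors, and each has $|\mathcal L|\le\Delta$.
\end{lemma}
\begin{proof}
We proceed in five phases, and reject whenever a necessary condition fails. We give variables and gluing equations also to the non-polar parts. For such a part $Y\subseteq Z$ we have $\T_Y\subseteq\T_Z$, and we add the equation $y(Y,\mu)=y(Z,\mu)$ at one node of $\T_Y$. The gluing equations then imply it at all nodes of $\T_Y$.

\emph{Phase 1: the subtrees.} Root $\T$, and let $\tp(a)$ be the highest node whose skeleton contains the vertex $a$. The \emph{poles} of a node are the ends of its parent edge. Its \emph{pertinent graph} is the union of the expansion graphs of its other edges.

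Let $X$ be a non-polar bridge or part. The highest node $\kappa_X$ of $\T_X$ is the lowest node whose pertinent graph contains $A(X)$. By Lemma~\ref{lem:active}, $\T_X$ is the union of the paths from $\kappa_X$ to those nodes $\tp(a)$, $a\in A(X)$, that are its descendants. In particular, a deepest node $\lambda$ among the $\tp(a)$ lies in $\T_X$. For each $a\in A(X)$, we find the lowest ancestor of $\lambda$ whose pertinent graph contains $a$. If $\tp(a)$ is an ancestor of $\lambda$, this is the lowest ancestor with $a$ in its skeleton. Otherwise it is the lowest common ancestor of $\lambda$ and $\tp(a)$. The highest of the nodes found is $\kappa_X$.

The \emph{key nodes} of $X$ are $\kappa_X$, the nodes $\tp(a)$ in $\T_X$, and the nodes with two or more children in $\T_X$. There are $O(|A(X)|)$ of them. We find them, and the projections of $X$ to them, by sorting the nodes $\tp(a)$ in depth-first order and using ancestor queries. The same sorting answers $O(n_B)$ further queries whether a given node lies in a given $\T_X$, and we make these nodes key nodes as well. This covers all individual variables requested in the proof.

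The other nodes of $\T_X$ are \emph{plain}. At a plain node, $X_\mu$ consists of the parent edge, one child edge, and possibly poles. We omit these poles and call the result the \emph{reduced projection}; at key nodes we omit nothing. A face incident to the parent edge is incident to the poles, so this does not affect the choice of faces.

\emph{Phase 2: the gluing equations.} At a key R-node, we find the face incident to $X_\mu$ by testing the two faces at an edge of $X_\mu$, or the at most two common faces of two of its vertices. At a plain R-node, we test the two faces at the parent edge. The child of a plain S-node $\mu$ is a P- or R-node, so we can eliminate $y(X,\mu)$ by the gluing equation with this child. Every $y(X,\mu)$ is then a \emph{literal}, that is, a variable or its negation.

The subtrees $\T_X$ may have quadratic total size, but they contain little information. Call $(X,\mu)$ \emph{generic} if $\mu$ and the next two nodes below it in $\T_X$ are plain. Then the reduced projection at $\mu$, the literal $y(X,\mu)$, and the gluing equation between $\mu$ and its child depend only on the node $\omega$ three levels below $\mu$ in $\T_X$, and not on $X$. Along each maximal path of plain nodes, the nodes $\omega$ form a vertical path in $\T$. One bottom-up pass computes the union of all these paths, and we process each $\omega$ in the union once. We do this once for the bridges and once for the parts of each color, in $O(k|B|)$ time plus the number of paths. The remaining pairs $(X,\mu)$ are key nodes or lie at most two levels above one, and we process them individually. So we obtain all distinct links and gluing equations in $O(n_B)$ time.

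\emph{Phase 3: overlaps.} For each S-node $\mu$ and color $i$, we form a list of \emph{entries}, each consisting of a subset of the vertices and edges of the cycle $\skel(\mu)$ and a literal. Each part of color $i$ that is active at $\mu$ contributes its reduced projection and its literal. Identical generic entries are kept only once; they have two elements and do not overlap each other. In addition, a polar part $\{s,t\}$ of color $i$ in a non-polar bridge $Z$ contributes $\{s,t\}$ with the literal $y(Z,\mu)$ if $\mu\in\T_Z$, both $s$ and $t$ lie in $\skel(\mu)$, and $\mu\in\{\tp(s),\tp(t),\kappa_Z\}$. We require that overlapping entries have opposite literals.

Projecting a face to its trace at $\mu$ contracts disjoint subpaths of its boundary. So if two projections overlap, the sets themselves do, and the converse holds if no virtual edge lies in both projections. In particular, all valid candidates satisfy the requirement.

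Now let $Z$ and $Z'$ be critical at $\mu$ because of overlapping parts $Y\subseteq Z$ and $Y'\subseteq Z'$. Then $Y_\mu$ and $Y'_\mu$ overlap and have no virtual edge in common. We show that both parts have entries and that these overlap. Suppose that $Y$ is not active at $\mu$, so $Y_\mu\subseteq\{s,\eps,t\}$ for an edge $\eps=st$. An overlap is then only possible if $\eps\in Y'_\mu$ and $A(Y)=\{s,t\}$. If $\eps$ is the parent edge, then $\mu=\kappa_Z$, as $\eps\notin Z_\mu$. Otherwise $s$ or $t$ is not a pole of $\mu$. In both cases $Y$ has an entry, and by symmetry so does $Y'$. Finally, suppose that $\mu$ is plain for $Y$. Then $Y'_\mu$ avoids the two edges of $Y_\mu$, and the entry of $Y'$ is not reduced. If $Y'_\mu$ did not overlap these two edges, it would lie in one of the two arcs between them. The only possible element of $Y_\mu$ in this arc is the pole at its end, so $Y_\mu$ and $Y'_\mu$ would not overlap either.

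It remains to express the requirement by few equations. Subdivide each edge of $\skel(\mu)$ to obtain a cycle $C$. For each entry, add a vertex adjacent to its elements and join it by an edge to a new triangle. An assignment of the triangles to the sides of $C$ comes from a planar embedding if and only if overlapping entries get different sides. If the graph is not planar, we reject. For a connected planar graph with given disjoint cycles, the CC-tree can be computed in linear time, and its equations and inequalities describe exactly the feasible relative positions of cycles that are adjacent in the tree~\cite[Theorems~4 and~6]{br}. Here $C$ separates the triangles, so each of them is adjacent to $C$. We add this system and identify the side of each triangle with the literal of its entry.

\emph{Phase 4: clashes.} Bridges that do not exclude each other share only vertices that lie in exactly three blocks. Each such vertex $v$ yields at most one pair $Z,Z'$ of bridges and one pair of parts per color. For parts that are not twins, we fix vertices $a$ and $a'$ as in the definition of ``precedes''. The systems of all pairs of bridges thus have total size $O(k|B|)$.

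For a pair of non-polar bridges, let $\mu$ be the deeper of $\kappa_Z$ and $\kappa_{Z'}$. Suppose that $\mu$ is an S-node in both subtrees and that each triple $v,a,a'$ of the pair has three distinct projections at $\mu$. We then evaluate the system of the pair on the cycle $\skel(\mu)$. If it is unsolvable, we add $y(Z,\mu)=-y(Z',\mu)$. Valid candidates satisfy this equation, since in the same face the two bridges would have overlapping parts or clash. Conversely, if $Z$ and $Z'$ are critical because of a clash, then they are critical at this node $\mu$. The projections of each triple are distinct because no virtual edge lies in both $Z_\mu$ and $Z'_\mu$. So the equation is added.

\emph{Phase 5: one candidate and the polar bridges.} The system built so far is satisfied by all valid candidates and implies the equations of Lemma~\ref{lem:critical}. Hence either no candidate is valid, or its solutions describe exactly the valid ones. We solve it, construct one candidate, and test its validity. For each face and color, the parts are pairwise non-overlapping if and only if the following graph is planar: the boundary cycle, one star on the attachments of each part, and one star on all vertices of the cycle. Clashes are tested by evaluating the systems of Phase~4 along the faces. We let $\rho_z$ be the rotation that fits this candidate. By $(**)$, one equation $x_z=\pm y(Z,\kappa_Z)$ for each center then completes $\Sigma_B$.

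By Lemma~\ref{lem:polar}, it remains to test whether each polar bridge can be added to this one candidate. For a gap $g$, let $L(g)$ be the set of colors of the parts that cross $g$. We read these sets off the reduced projections at the P- and R-nodes. At a P-node, a part crosses the gap of its link. At an R-node, it crosses one gap at each virtual edge of its projection, namely the one given by its face. So the sets have total size $O(n_B)$.

For a polar bridge $Z$, let $K(Z)$ be the set of colors of its parts. Then $Z$ can be put into a gap $g$ of its pole pair if and only if $K(Z)\cap L(g)=\emptyset$ and it clashes with no bridge in $g$. For each pole pair, at most four polar bridges share a vertex in exactly three blocks with another bridge, and each does so with at most two bridges. For these, we scan all gaps directly. For the others, we need to know whether some $K(Z)$ intersects every $L(g)$. This is one \textsc{Hitting Set} instance per pole pair, and a pole pair has at most $\Delta$ gaps.
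\end{proof}

We can now assemble the algorithm.

\begin{theorem}\label{thm:main}
Given a 3-bounded instance of \textsc{SEFE} with $k$ graphs, one can compute in $O(\min\{\Delta,2^k\}\cdot N)$ time a parity system of size $O(N)$ whose solutions, restricted to the variables $x_v$ of the prescribed vertices, are exactly the sign vectors of simultaneous embeddings. More precisely, this takes $O(N)$ time plus the time for \textsc{Hitting Set} instances of total size $O(N)$ over a universe of $k+1$ elements.
\end{theorem}
\begin{proof}
We preprocess as in Section~\ref{sec:pre} and apply Lemmas~\ref{lem:bridges} and~\ref{lem:place}. If a block has no placement, we output an unsolvable system. Markers and centers lie in no cyclic block. So by Lemma~\ref{lem:solution} and repeated use of Lemma~\ref{lem:split}, a sign vector is feasible if and only if there are placements for all cyclic blocks and a fitting solution of $F$ in which the markers have the corresponding rotations.

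We give every vertex of $F$ with at least three common edges a cyclic order of these edges and a sign variable. A center $z$ gets $\rho_z$ and $x_z$. A copy of a prescribed vertex $v$ gets a new variable and the order inherited from $\rho_v$, in which each star edge takes the position of the edge that represents it. By Lemma~\ref{lem:split}(b), no feasible sign vector is lost by requiring this order up to reversal. Any other vertex has at most one common edge for each block that originally contained it, hence at most three. It gets an arbitrary order and a new variable. Finally, the marker of $v$ gets the appropriate order of its three edges and the variable $x_v$.

Now (S1) says that all colors use the same signs, and (S2) is void. So we apply Lemma~\ref{lem:forest} to the graph $F_i$ formed by the common edges and the edges of color $i$, for each $i$. We output the union of the resulting systems and all $\Sigma_B$.

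To keep the $F_i$ small, we omit from $F_i$ each star edge whose end other than the center has degree~1 in $F_i$, and restrict the orders accordingly. Such an edge can be reinserted at any position. The outer end of a remaining star edge has an edge of color $i$ or at least two common edges. Splitting preserves the sum, over all copies of a vertex, of the number of blocks at the copy minus one. So there are only $O(|G|)$ star edges at ends with two or more common edges. Therefore $F_i$ has size $O(|G_i|)$, and all $F_i$ can be built in $O(N)$ time.

To solve the \textsc{Hitting Set} instances, we remove duplicate sets by radix sort, which leaves $|\mathcal L|\le\min\{\Delta,2^{k+1}\}$. For each $L\in\mathcal L$, we mark its elements and scan all sets of $\mathcal K$. This gives the claimed running time.
\end{proof}

Adding the equations $x_v=+1$, or any other parity equations, yields the following.

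\begin{corollary}
Suppose that each connected component of the common graph has a fixed embedding, or has an embedding that is fixed up to reflection, or has no vertex in more than three blocks. Then \textsc{SEFE} can be solved in linear time for every fixed number of graphs. It can be solved in linear time for any number of graphs if the common graph has bounded degree.
\end{corollary}

\section{Connected Components with Fixed Embedding}\label{sec:rep}

We return to the setting of~\cite[Section~4]{br}, in which every component of $G$ has a fixed embedding and $U$ is connected. Let $C$ be a component of $G$ and let $W$ be a $U$-bridge of $C$. In a simultaneous embedding, $W$ lies in a single face $\pos_C(W)$ of $C$, which is the relative position of every component of $G$ in $W-V(C)$. So these values determine the embedding of $G$. There are $O(N)$ pairs $(C,W)$. They correspond to the incidences between the vertices $C$ and the blocks and loops of the graph obtained from $U$ by contracting the components of $G$, and can thus be found in linear time.

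\begin{theorem}\label{thm:rep}
For a yes-instance of this kind, the following can be computed in $O(\min\{\Delta,2^k\}\cdot N)$ time:
\begin{itemize}
\item lists of faces of total length $O(\min\{\Delta,2^k\}\cdot N)$, and a pointer to one list for each pair $(C,W)$;
\item a parity system of size $O(N)$, and, for some pairs whose list has two faces, a variable that selects one of them.
\end{itemize}
The assignments $\pos_C(W)$ of simultaneous embeddings are exactly those obtained by taking a solution of the system and choosing an arbitrary face from the list of every pair without a variable.
\end{theorem}
\begin{proof}
We use the system of Theorem~\ref{thm:main}, with all vertices of degree at least~3 in $G$ prescribed and with $x_v=+1$. There are three kinds of pairs.

If $W$ has a single attachment $v$, then $v$ is a cutvertex of $U$. We can move $W$ into any face of $C$ at $v$ without changing the value of any other pair. All such pairs point to the list of faces at $v$.

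Suppose that $W$ has several attachments, but no cyclic block contains them all. Then two of them do not lie on a common cycle of $C$. These have at most one common face. Indeed, two common faces would give a closed curve that meets $C$ only in these two vertices, and a cycle separating the two faces would pass through both. We find the unique face with a common-face query.

Otherwise, all attachments lie in a cyclic block $B$, and $W$ is a bridge of $B$. Each face of $B$ contains exactly one face of $C$ that is incident to more than one vertex of $B$. So $\pos_C(W)$ is determined by the placement for $B$. By Lemma~\ref{lem:split}, the placements of simultaneous embeddings are those whose non-polar bridges are placed according to a solution of the system. In all of them, $B$ has the prescribed embedding.

If $W$ is non-polar and $\T_W$ contains a P- or R-node, its face is therefore the same in all solutions, and we read it off one solution. If $\T_W$ is a single S-node $\mu$, then $y(W,\mu)$ selects one of two faces. If $W$ is polar, Lemma~\ref{lem:polar} lets it independently choose any gap in which it has no conflict. The bridges crossing each gap are determined by the embedding of $B$, and we again read them off one solution. Apart from at most four bridges per pole pair, the available gaps depend only on $K(W)$. We store one list for each exceptional bridge and one for each distinct set $K(W)$. A pole pair has at most $2^{k+1}$ distinct sets $K(W)$ and at most $\Delta$ gaps. Comparing all these sets with all gaps gives the bounds on time and length.
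\end{proof}

For connected graphs $G_i$, this describes the same embeddings of $G$ as the intersection of their CC$^\oplus$-trees. For every fixed $k$, that intersection thus has a representation of linear size, which can be computed from the graphs in linear time.

\section{Many Input Graphs}\label{sec:lower}

The \emph{Hitting Set Conjecture} of Abboud, Vassilevska Williams and Wang~\cite{avw} states that there is no $\eps>0$ such that, for every $c\ge1$, \textsc{Hitting Set} for two lists of $n$ subsets of a universe of size $c\log n$ can be solved in $O(n^{2-\eps})$ time. We show that the subproblem left over in Theorem~\ref{thm:main} cannot be avoided.

\begin{theorem}\label{thm:lower}
Given lists $\mathcal K$ and $\mathcal L$ of subsets of $\{1,\dots,k\}$, one can construct in $O(k(|\mathcal K|+|\mathcal L|))$ time an instance of \textsc{SEFE} with $k$ graphs and fixed component embeddings that has a simultaneous embedding if and only if no set of $\mathcal K$ intersects all sets of $\mathcal L$.

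Hence, unless the Hitting Set Conjecture fails, there is no $\eps>0$ for which such instances can be solved in $2^{o(k)}N^{2-\eps}$ time or in $2^{o(k)}\Delta^{1-\eps}N$ time.
\end{theorem}
\begin{proof}
Let $\mathcal L=(L_1,\dots,L_m)$. By repeating sets, we may assume $m\ge3$. The common graph consists of the paths $s\,p_j\,t$ for $j=1,\dots,m$, embedded in this cyclic order, and an isolated vertex $u_K$ for each $K\in\mathcal K$. Let $g_j$ be the face between the paths through $p_j$ and $p_{j+1}$, with indices modulo $m$. For each $i\in L_j$, join $p_j$ and $p_{j+1}$ by a new path of length~2 and color $i$. For each $K\in\mathcal K$ and $i\in K$, join $u_K$ to $s$ and to $t$ by new paths of length~2 and color $i$.

The paths between $p_j$ and $p_{j+1}$ must lie in $g_j$, their only common face. If $u_K$ lies in $g_j$ and $i\in K\cap L_j$, then $g_j$ contains two crossing paths of color $i$. So in a simultaneous embedding every $K$ is disjoint from some $L_j$. Conversely, if every $K$ is disjoint from some $L_j$, we place $u_K$ in $g_j$ and draw the $st$-paths of different sets $K$ side by side. Then only edges of different colors cross.

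For two lists of $n$ sets and $k=c\log n$, we have $\Delta\le N=O(n\log n)$ and $2^{o(k)}=n^{o(1)}$. Either running time would thus solve \textsc{Hitting Set} in $O(n^{2-\eps/2})$ time for every $c$.
\end{proof}

The bound also holds without any prescribed vertices. A further color that belongs to all sets of $\mathcal L$ and to no set of $\mathcal K$ forces the order of the paths up to reversal.

\section{Conclusion}\label{sec:concl}

We have shown that, for a fixed number of graphs, relative positions can be handled in linear time, even when edge orders have to be chosen at the same time at all vertices that lie in at most three blocks. For components with fixed embeddings, all feasible relative positions have a representation of linear size. For an unbounded number of graphs, the only superlinear step is a \textsc{Hitting Set} problem at the separation pairs of the common graph, and this step is inherent.

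We have not obtained linear time for arbitrary instances with two graphs, where the bound of~\cite{fpr26} is cubic. The obstacle lies in Lemma~\ref{lem:split}. At a vertex in many blocks whose rotation is not prescribed, the common legs of different bridges may interleave, and their compatibility is no longer described by one sign for each shared vertex. Whether two graphs admit a linear-time test in general is a question that our methods leave open.

\begin{thebibliography}{99}\small
\bibitem{avw} A.~Abboud, V.~Vassilevska Williams, J.~Wang. Approximation and fixed parameter subquadratic algorithms for radius and diameter in sparse graphs. \emph{Proc.\ SODA}, 2016.
\bibitem{adn} P.~Angelini, G.~Da Lozzo, D.~Neuwirth. Advancements on SEFE and partitioned book embedding problems. \emph{Theor.\ Comput.\ Sci.} 575, 2015.
\bibitem{pep} P.~Angelini, G.~Di Battista, F.~Frati, V.~Jel\'inek, J.~Kratochv\'il, M.~Patrignani, I.~Rutter. Testing planarity of partially embedded graphs. \emph{ACM Trans.\ Algorithms} 11, 2015.
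\bibitem{adfpr} P.~Angelini, G.~Di Battista, F.~Frati, M.~Patrignani, I.~Rutter. Testing the simultaneous embeddability of two graphs whose intersection is a biconnected or a connected graph. \emph{J.\ Discrete Algorithms} 14, 2012.
\bibitem{bf1} M.~A.~Bender, M.~Farach-Colton. The LCA problem revisited. \emph{Proc.\ LATIN}, 2000.
\bibitem{bf2} M.~A.~Bender, M.~Farach-Colton. The level ancestor problem simplified. \emph{Theor.\ Comput.\ Sci.} 321, 2004.
\bibitem{bfr} T.~Bl\"asius, S.~D.~Fink, I.~Rutter. Synchronized planarity with applications to constrained planarity problems. \emph{Proc.\ ESA}, 2021. arXiv:2007.15362.
\bibitem{bkr} T.~Bl\"asius, A.~Karrer, I.~Rutter. Simultaneous embedding: edge orderings, relative positions, cutvertices. \emph{Algorithmica} 80, 2018. arXiv:1506.05715.
\bibitem{br} T.~Bl\"asius, I.~Rutter. Disconnectivity and relative positions in simultaneous embeddings. \emph{Comput.\ Geom.} 48, 2015. arXiv:1204.2903.
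\bibitem{pq} T.~Bl\"asius, I.~Rutter. Simultaneous PQ-ordering with applications to constrained embedding problems. \emph{ACM Trans.\ Algorithms} 12, 2016.
\bibitem{ce} M.~Chrobak, D.~Eppstein. Planar orientations with low out-degree and compaction of adjacency matrices. \emph{Theor.\ Comput.\ Sci.} 86, 1991.
\bibitem{dt} G.~Di Battista, R.~Tamassia. On-line planarity testing. \emph{SIAM J.\ Comput.} 25, 1996.
\bibitem{fpr23} S.~D.~Fink, M.~Pfretzschner, I.~Rutter. Parameterized complexity of simultaneous planarity. arXiv:2308.11401, 2023.
\bibitem{fpr26} S.~D.~Fink, M.~Pfretzschner, I.~Rutter. A polynomial-time algorithm for 2-SEFE. arXiv:2612.28657, 2026.
\bibitem{ft} R.~Fulek, C.~D.~T\'oth. Atomic embeddability, clustered planarity, and thickenability. \emph{J.\ ACM} 69, 2022.
\bibitem{gkm} C.~Gutwenger, K.~Klein, P.~Mutzel. Planarity testing and optimal edge insertion with embedding constraints. \emph{J.\ Graph Algorithms Appl.} 12, 2008.
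\bibitem{gm} C.~Gutwenger, P.~Mutzel. A linear time implementation of SPQR-trees. \emph{Proc.\ Graph Drawing}, 2000.
\bibitem{hjl} B.~Haeupler, K.~R.~Jampani, A.~Lubiw. Testing simultaneous planarity when the common graph is 2-connected. \emph{J.\ Graph Algorithms Appl.} 17, 2013.
\bibitem{js} M.~J\"unger, M.~Schulz. Intersection graphs in simultaneous embedding with fixed edges. \emph{J.\ Graph Algorithms Appl.} 13, 2009.
\bibitem{kk} {\L}.~Kowalik, M.~Kurowski. Oracles for bounded-length shortest paths in planar graphs. \emph{ACM Trans.\ Algorithms} 2, 2006.
\bibitem{s} M.~Schaefer. Toward a theory of planarity: Hanani--Tutte and planarity variants. \emph{J.\ Graph Algorithms Appl.} 17, 2013.
\end{thebibliography}

\end{document}
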